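\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Unpolarized QED parton distribution functions\\ to all orders in $\alpha$ at all energy fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The QED evolution equations are solved in $x$ space with no truncation in $\alpha$ and no restriction to $x\to1$. The solution is a series which is proved to converge geometrically at every $0<x<1$. In the next-to-leading logarithmic approximation it gives all parton distribution and fragmentation functions of electrons, positrons and photons. For the three parton distributions in an electron it also covers the next-to-next-to-leading logarithms. At these logarithmic orders every term of the series reduces to at most one integration. Convergence of the usual iterative solution follows as a consequence.
\end{abstract}

\section{Introduction}

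Future electron-positron colliders will need QED radiative corrections well beyond the second order~\cite{JS19}. The largest of them contain powers of $L=\ln(\mu_F^2/m_e^2)$, where $\mu_F$ is the factorization scale. They are collected in process-independent parton distribution functions (PDFs) and fragmentation functions~\cite{GL,KF}; see~\cite{ARV} for a recent review.

One group of analytic results is exact in the energy fraction $x$ but truncated in $\alpha$. The leading logarithmic (LL) non-singlet function was found to the fifth order in~\cite{LL5}. Arbuzov and Voznaya~\cite{AV} obtained spacelike and timelike functions in the next-to-leading logarithmic (NLL) approximation up to $\mathcal O(\alpha^3L^2)$, and continued to higher orders for $e^+e^-$ annihilation in~\cite{AV24}. For that process Ablinger et al.~\cite{ABDS} reached $\mathcal O(\alpha^6L^5)$, and $\mathcal O(\alpha^5L^3)$ in the next-to-next-to-leading (NNLL) approximation. The required two-loop initial conditions were calculated in~\cite{BDN,ABDS,St,SS}.

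A second group is exact in $\alpha L$ but asymptotic in $x\to1$. It consists of the Gribov--Lipatov solution~\cite{GL}, its NLL extension by Bertone et al.~\cite{BCFS}, and the recent NNLL results of Frixione and Sch\"onwald~\cite{FS}. The two groups are joined by matching prescriptions~\cite{SJ,BCFS,AV26}. Otherwise the Mellin transform is inverted numerically. Series methods in $x$ space have also been developed for QCD~\cite{MT,HSW}.

In this article both restrictions are removed. We construct a series for the exact solution, including singlet mixing and the running coupling, and bound its remainder at every $0<x<1$. Its first non-vanishing terms give the asymptotic behaviour at $x\to1$, and its expansion in $\alpha$ gives every iteration. To our knowledge, no such representation has been established before.

Several ingredients are borrowed. The evolution variable and the inversion of logarithms by differentiation are used as in~\cite{BCFS}, and integrated distributions as in~\cite{SJ}. The shift of the Mellin variable is suggested by reciprocity~\cite{BK}. Conformal re-expansion is a standard tool of Borel summation~\cite{LZ}, and the related factorial series were applied to fixed-order Mellin transforms in~\cite{Bl}. The LL weights of Appendix~\ref{appD} are those of the occupation time of a two-state Markov process~\cite{Pe}.

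\section{Master Formula}

We consider QED with one lepton flavor. Up to powers of $m_e^2/\mu_F^2$, a sufficiently inclusive cross section factorizes as
\begin{equation}
d\sigma_{AB\to CE}=\sum_{i,j,k,l}D^{\rm str}_{iA}\otimes D^{\rm str}_{jB}\otimes
d\bar\sigma_{ij\to kl}\otimes D^{\rm frg}_{Ck}\otimes D^{\rm frg}_{El}.
\end{equation}
Here $d\bar\sigma$ is the massless cross section in the $\overline{\rm MS}$ scheme. The functions $D^{\rm str}$ are spacelike ($S$), and $D^{\rm frg}$ are timelike ($T$). Each has an expansion
\begin{equation}\label{ckl}
D(x)=\sum_{k\ge0}a_0^k\sum_{l=0}^k C_{k,l}(x)L^l,\qquad a_0=\frac{\alpha(m_e^2)}{2\pi}.
\end{equation}
The LL, NLL and NNLL terms have $l=k$, $k-1$ and $k-2$, respectively. Our aim is to sum them over all $k$ at arbitrary $x$.

\section{QED Evolution Equations}

Let $a=\alpha(\mu_F^2)/2\pi$, $b=2/3$ and $t=b^{-1}\ln(a/a_0)$. The evolution equations take the form
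\begin{equation}\label{evol}
\partial_tD=K(t)\otimes D,\qquad K=P^{(0)}+aR_1+a^2R_2+\dots,\qquad a=a_0e^{bt}.
\end{equation}
The kernels $R_j$ are given in Appendix~\ref{appA}. The series for $K$ stops at $R_1$ in NLL and at $R_2$ in NNLL.

Put $D^\pm=D_{ee}\pm D_{\bar ee}$ and $P^\pm=P_{ee}\pm P_{\bar ee}$. The function $D^-$ evolves alone with the kernel $P^-$. The other functions form two-component columns which evolve with
\begin{equation}
P=\begin{pmatrix}P^+&P_{12}\\ P_{21}&P_{\gamma\gamma}\end{pmatrix}.
\end{equation}
We label the two cases by a number $\kappa$:
\[
\begin{array}{c|c|c|c|c}
 &P_{12}&P_{21}&\text{first column}&\text{second column}\\ \hline
S\ (\kappa=1)&2P_{e\gamma}&P_{\gamma e}&(D^+,\ D_{\gamma e})&(2D_{e\gamma},\ D_{\gamma\gamma})\\
T\ (\kappa=0)&P_{\gamma e}&2P_{e\gamma}&(D^+,\ 2D_{e\gamma})&(D_{\gamma e},\ D_{\gamma\gamma})
\end{array}
\]
The timelike matrix is transposed because evolution acts on the fragmenting parton~\cite{MN}.

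\subsection{Initial conditions}

At $\mu_F=m_e$ we have $D(0)=v\,\delta(1-x)+a_0d^{(1)}+a_0^2d^{(2)}+\dots$, truncated at the same order as $K$. The one-loop functions are~\cite{MN,BDN,Fr}
\begin{equation}
d_{ee}=-\left[\frac{1+x^2}{1-x}\bigl(1+2\ln(1-x)\bigr)\right]_+,\qquad
d_{\gamma e}=-\frac{1+(1-x)^2}{x}(1+2\ln x).
\end{equation}
For $D^-$ one has $v=1$ and $d^{(1)}=d_{ee}$. For the first column $v=(1,0)$ and $d^{(1)}=(d_{ee},\kappa d_{\gamma e})$. For the second one $v=(0,1)$ and $d^{(1)}=((1-\kappa)d_{\gamma e},0)$.

\subsection{All-order solution}

We introduce
\begin{equation}
y=\ln\frac1x,\qquad \nu=N+\frac12,\qquad \ell=\ln\nu+\gamma_E,\qquad \hat h(y)=\frac{h(x)}{\sqrt x}.
\end{equation}
The Mellin moment $\tilde h=\int_0^1x^{N-1}h\,dx$ is then the Laplace transform $\int_0^\infty e^{-\nu y}\hat h\,dy$. The basic pair is
\begin{equation}\label{Phi}
\Phi_n(\eta)=\frac{e^{-\gamma_E\eta}\,y^{\eta+n-1}}{\Gamma(\eta+n)}
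\quad\longleftrightarrow\quad\frac{e^{-\eta\ell}}{\nu^n}.
\end{equation}

Let $\Omega\ne\mathbb C$ be a domain in the $y$ plane, star-shaped about $0$ and symmetric about the real axis. Let $\xi(y)$ map it conformally onto the unit disc, with $\xi(0)=0$ and $\xi'(0)>0$. Two convex domains which contain all $y>0$ are
\begin{align}
\xi&=1-x, & \Omega&:\ |{\rm Im}\,y|<\tfrac\pi2,\quad {\rm Re}\,y>-\ln(2\cos{\rm Im}\,y),\label{xi1}\\
\xi&=\frac{1-\sqrt x}{1+\sqrt x}, & \Omega&:\ |{\rm Im}\,y|<\pi.\label{xi2}
\end{align}
We call $h$ \emph{regular} if $\hat h=\sum_j\varphi_j(y)\ln^jy$ is a finite sum with $\varphi_j$ holomorphic in $\Omega$, and $e^{-\nu_0y}\hat h$ is integrable on $(0,\infty)$ for some $\nu_0>0$. Only two properties of the input are needed.
\begin{itemize}
\item[(i)] The transform of the kernel is $K_0={\rm diag}\bigl(B_i(t)-A_i(t)\ell\bigr)$ plus a matrix of finite linear combinations of transforms of regular functions. All coefficients are continuous in $t$.
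\item[(ii)] The transform of the initial condition is a polynomial in $\ell$ plus the transform of a regular function.
\end{itemize}
Appendix~\ref{appB} verifies them for all NLL functions with either variable, and for the NNLL distributions in an electron with variable~(\ref{xi1}).

Expanding the $\varphi_j$ at $y=0$ and transforming term by term gives the usual large-$N$ series, whose coefficients are polynomials in $\ell$:
\begin{equation}\label{formal}
\tilde K\simeq\sum_{n\ge0}\frac{K_n(t,\ell)}{\nu^n},\qquad
\tilde D(0)\simeq\sum_{n\ge0}\frac{F_n(0,\ell)}{\nu^n}.
\end{equation}
With the diagonal matrix $U(t,\tau)=\exp\int_\tau^tK_0\,d\tau'$ we define
\begin{equation}\label{rec}
F_n(t,\ell)=U(t,0)F_n(0,\ell)+\sum_{m=1}^n\int_0^td\tau\,U(t,\tau)K_m(\tau,\ell)F_{n-m}(\tau,\ell).
\end{equation}
Each $F_n$ is a finite sum of integrals of terms $Q(\ell)e^{-\eta'\ell}$, with $Q$ a polynomial and $\eta'$ bounded. Under $\ell\to-\partial_\eta$ such a term acts on an entire function of $\eta$ by differentiation and a shift by $\eta'$. The result depends only on the function $F_n$, as one sees by expanding both factors in Taylor series.

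The series $\sum F_n\nu^{-n}$ diverges already in LL. Its image in $x$ space, however, converges.

\medskip\noindent\textbf{Main result.} \emph{Assume} (i) \emph{and} (ii)\emph{, and define $c_j$ by $(y/\xi)^{\sigma-1}=\sum_{j\ge0}c_j(\sigma)\xi^j$. For every positive $y\in\Omega$ the solution of}~(\ref{evol}) \emph{is}
\begin{equation}\label{main}
D(x,t)=\sqrt x\sum_{k=0}^\infty{\cal D}_k,\qquad
{\cal D}_k=\sum_{n=0}^kF_n(t,-\partial_\eta)
\left[\frac{e^{-\gamma_E\eta}\,c_{k-n}(\eta+n)}{\Gamma(\eta+n)}\,\xi^{\eta+k-1}\right]_{\eta=0}.
\end{equation}
\emph{For any $0<\rho<1$ and $0<\delta<1/2$ there is a constant $C$, independent of $k$ and $x$, such that}
\begin{equation}\label{bound}
|{\cal D}_k|\le C\,\xi^{\eta_*-1-\delta}\left(\frac{\xi^{1-\delta}}{\rho}\right)^k .
\end{equation}
\emph{Here $\eta_*$ is a lower bound for the real parts of the exponents $\eta'$. In the physical case, $t>0$ and $A_i\ge0$, one can take $\eta_*=0$.}
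\medskip

For any $\xi<1$ we can choose $\rho$ and $\delta$ so that $\xi^{1-\delta}/\rho$ is arbitrarily close to $\xi$. With variables~(\ref{xi1}) and~(\ref{xi2}) the series therefore converges at all $0<x<1$. The second variable is the more efficient one: it gives $\xi\approx0.17$ at $x=0.5$ and $\xi\approx0.52$ at $x=0.1$. In NLL one may also take the disc $|y|<\pi$, for which (\ref{main}) becomes
\begin{equation}\label{plain}
D(x,t)=\sqrt x\sum_{n=0}^\infty F_n(t,-\partial_\eta)\,\Phi_n(\eta)\Big|_{\eta=0},\qquad e^{-\pi}<x<1.
\end{equation}
Recursion~(\ref{rec}) is solved for all $n$ through NNLL in Appendix~\ref{appD}. The first terms are written out in Appendix~\ref{appE}.

\subsection{Proof of convergence}\label{proof}

\emph{Step 1: iteration around the soft solution.} For ${\rm Re}\,\nu\ge\nu_0$, equation~(\ref{evol}) is a linear system of ordinary differential equations. With $J=\tilde K-K_0$, its solution is the convergent series
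\begin{equation}\label{dyson}
\tilde D(t)=\sum_{m\ge0}\ \int\limits_{0<\tau_1<\dots<\tau_m<t}\!\!d^m\tau\;
U(t,\tau_m)J(\tau_m)\cdots J(\tau_1)U(\tau_1,0)\,\tilde D(0).
\end{equation}
A component of the $m$-th integrand is a sum of at most $2^m$ products $e^{\lambda-\eta\ell}\,\tilde h_m\cdots\tilde h_1\tilde d$. Here the $h_i$ are regular, and $d$ is a component of $D(0)$. The numbers $\eta$ and $\lambda$ are the integrals of $A_i$ and $B_i$ along the sequence of parton types, so they are bounded independently of $m$.

Fix an integer $M\ge1+\sup|\eta|$ and put $\tilde h_0=\tilde d/\nu$. The function $h_0$ is regular. Indeed, $\ell^j/\nu$ corresponds to a polynomial in $\ln y$ by~(\ref{Phi}). The primitive $y\int_0^1\hat h(uy)\,du$ of a regular function is regular because $\Omega$ is star-shaped. The product is thus the transform of
\begin{equation}
e^\lambda\,\partial_y^{M+1}G,\qquad G=\Phi_M(\eta)*\hat h_m*\dots*\hat h_0,
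\end{equation}
where $*$ is the Laplace convolution.

All factors of $G$ are ordinary functions. The norm of $L^1(e^{-\nu_0y}dy)$ is submultiplicative, and the region of $\tau$ integration has volume $|t|^m/m!$. Hence the sum of the integrated terms $e^\lambda G$ converges in this norm and has the transform $\tilde D/\nu^{M+1}$. Its derivative of order $M+1$ is $\hat D$.

\emph{Step 2: separation of the singularity at $y=0$.} For each regular factor write
\begin{equation}
\hat h(y)=\oint_{|\epsilon|=\delta}\frac{d\epsilon}{2\pi i}\,y^\epsilon H(\epsilon,y),\qquad
H=\sum_j\frac{j!\,\varphi_j(y)}{\epsilon^{j+1}}.
\end{equation}
After rescaling the integration variables of the convolution by $y$, we obtain
\begin{gather}
G=\oint\prod_{i=0}^m\frac{d\epsilon_i}{2\pi i}\;y^{\sigma+M}W(y),\qquad
\sigma=\eta+m+\sum_{i=0}^m\epsilon_i,\\
W(y)=\frac{e^{-\gamma_E\eta}}{\Gamma(\eta+M)}\int\limits_{u_i\ge0,\ \sum u_i\le1}
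\Bigl(1-\sum_iu_i\Bigr)^{\eta+M-1}\prod_{i=0}^mu_i^{\epsilon_i}H_i(\epsilon_i,u_iy)\,du_i .
\end{gather}
The function $W$ is holomorphic in $\Omega$. By the Schwarz lemma, $|\xi(uy)|\le|\xi(y)|$ for $0\le u\le1$. Take $\rho<\rho'<1$. For $|\xi(y)|\le\rho'$ all $H_i$ in the integrand are bounded by one constant. The first factor of the integrand has modulus at most $1$, and $\int_0^1u^{-\delta}du<2$. Therefore $|W|\le C_1^{m+1}$. Here and below the constants $C_i$ do not depend on $m$, $\tau_i$ or $\epsilon_i$.

\emph{Step 3: expansion in $\xi$.} Differentiation gives
\begin{equation}
\partial_y^{M+1}\bigl[y^{\sigma+M}W\bigr]=\xi^{\sigma-1}V(\xi),\qquad
V=\Bigl(\frac y\xi\Bigr)^{\sigma-1}\prod_{j=0}^M(\sigma+j+y\partial_y)\,W.
\end{equation}
The map $y(\xi)$ is univalent, so $\ln(y/\xi)$ is holomorphic in the unit disc. The number $|\sigma|$ grows at most linearly with $m$. Cauchy's estimates for the derivatives of $W$ then give $|V|\le C_2^{m+1}$ for $|\xi|\le\rho$. Consequently the Taylor coefficients of $V$ obey $|V_j|\le C_2^{m+1}\rho^{-j}$.

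Put $k=m+j$. Since ${\rm Re}\,\sigma\ge\eta_*+m-(m+1)\delta$ and $m\le k$, for $0<\xi<1$ we have
\begin{equation}
\bigl|V_j\,\xi^{\sigma-1+j}\bigr|\le C_2^{m+1}\rho^{-k}\,\xi^{\eta_*-1-\delta+k(1-\delta)}.
\end{equation}
Now integrate over $\epsilon_i$ and $\tau_i$, and sum over parton types and over $m\le k$. The total contribution with a given $k$ satisfies~(\ref{bound}) with
\[
C=\sum_{m\ge0}C_2^{m+1}\frac{(2|t|)^m}{m!}=C_2\,e^{2C_2|t|}.
\]
Since $\rho$ and $\delta$ are free, the series converges absolutely and uniformly on compact subsets of $0<\xi<1$. This justifies both the termwise differentiation and the regrouping by $k$.

\emph{Step 4: identification of the terms.} A given $k$ involves finitely many Taylor coefficients of the $\varphi_j$. By linearity it suffices to take monomials $\hat h_i=y^{n_i-1}\ln^{j_i}y$ for $i\ge1$ and $\hat h_0=y^{n_0}\ln^{j_0}y$. The product in Step~1 then equals $Q(\ell)e^{-\eta\ell}\nu^{-n}$ with $n=\sum n_i$. Its inverse transform is exactly $Q(-\partial_\eta)\Phi_n(\eta)$.

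In this case $W\propto y^{n-m}$, and the $\epsilon$ integrals produce only logarithms. So the term numbered $k$ is the part of $Q(-\partial_\eta)\Phi_n(\eta)$ proportional to $\xi^{\eta+k-1}$ times powers of $\ln\xi$. This part is generated by the bracket in~(\ref{main}). Finally, the coefficient of $\nu^{-n}$ obtained by inserting (\ref{formal}) into (\ref{dyson}) satisfies~(\ref{rec}), so it equals $F_n$. This proves (\ref{main}) and~(\ref{bound}).

\emph{The point $x=1$.} In the physical case ${\rm Re}\,\sigma\ge1-2\delta>0$ for $m\ge1$. Then $y^{\sigma+M}W$ and its first $M$ derivatives vanish at $y=0$, and differentiation creates no $\delta$ functions. The same holds for $m=0$ once $W(0)$ is subtracted from $W$. The subtracted part is the inverse transform of $F_0$. Thus (\ref{main}) also holds as a distribution on $0<x\le1$. The term ${\cal D}_0$, defined by continuation in $\eta$, contains all $\delta(1-x)$ and plus distributions, and all other terms are integrable at $x=1$.

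\subsection{Relation to the iterative solution}

The proof did not require $t$ or $a_0$ to be real, since the $\tau_i$ may run along the segment $[0,t]$. Its constants are uniform on bounded sets of these parameters, and each ${\cal D}_k$ is entire in them. Hence, at fixed $0<x<1$, \emph{$D$ is an entire function of $t$ and $a_0$}, and (\ref{main}) can be expanded in them term by term.

Write $D=\sum_ra_0^rD^{[r]}(t)$ and $t_0=-b^{-1}\ln(1-ba_0L)$. By~(\ref{Lt}), the sum of all LL and NLL terms of~(\ref{ckl}) is
\begin{equation}\label{tower}
D^{[0]}(t_0)+a_0\Bigl[D^{[1]}(t_0)+\tfrac32\,t_0e^{bt_0}\,\partial_tD^{[0]}(t_0)\Bigr].
\end{equation}
Its expansion in $a_0L$ converges for $ba_0L<1$, that is, up to the one-loop Landau pole.

With the three-loop running coupling, $t$ is holomorphic in $a_0$ for $|a_0|<1/(L+4)$, see Appendix~\ref{appA}. The whole series~(\ref{ckl}) generated by the truncated kernels converges in this disc. This also bounds the error of additive matching. Suppose the orders up to $a_0^n$ are taken exactly, and the higher ones from the terms $k\le k_0$ of~(\ref{main}). Cauchy's estimate for the tail on a circle of radius $\bar a$, with $a_0<\bar a<1/(L+4)$, shows that the error at fixed $x$ is
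\begin{equation}
\mathcal O\left[(a_0/\bar a)^{n+1}\,(\xi^{1-\delta}/\rho)^{k_0+1}\right],\qquad \xi^{1-\delta}<\rho .
\end{equation}

As a check, we insert the formulas of Appendix~\ref{appE} into~(\ref{tower}). With $l_y=\ln y$ we find
\begin{align}
\bigl[\hat C^{ee}_{2,1}\bigr]_S={}&\frac1y\Bigl(-12l_y^2-14l_y+8\zeta_2-\tfrac{11}9\Bigr)+8l_y+\tfrac{22}3\nonumber\\
&+y\Bigl(-\tfrac{11}2l_y^2+\tfrac7{12}l_y+\tfrac{11}3\zeta_2-\tfrac{1831}{216}\Bigr)+\dots,\\
\hat C^{ee}_{3,2}={}&\frac1y\Bigl(-16l_y^3-34l_y^2+\bigl(40\zeta_2-\tfrac{397}{18}\bigr)l_y
+18\zeta_2-20\zeta_3+\tfrac{37}{54}\Bigr)+\dots,\label{c32}\\
\hat C^{\gamma e}_{3,3}={}&\tfrac23l_y^2+\tfrac{13}9l_y+\tfrac{17}{24}-\tfrac23\zeta_2+\dots,\\
\hat C^{\bar ee}_{3,3}={}&y\bigl(\tfrac23l_y+\tfrac1{18}\bigr)+\dots,\qquad
\bigl[\hat C^{\bar ee}_{2,1}\bigr]_S=-y+\dots
\end{align}
These agree with the expansions of the formulas in the preprint version of~\cite{AV}, with one exception. There $37/54$ has our sign in the timelike function and the opposite sign in the spacelike one, although the two soft limits must coincide.

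In the next power of~(\ref{c32}) the logarithms agree with that version but the constants do not. The difference of the two printed constants is also not the one required by~(\ref{ST}). The remaining singlet NLL terms should not be compared literally. The kernel printed there as $P^{(1)}_{e\gamma}$ corresponds to our $2P^{(1)}_{e\gamma}$, and the timelike matrix is not transposed there.

\section{Conclusions}

Equation~(\ref{main}) gives the QED parton distributions to all orders in $\alpha$ at every $0<x<1$, with the geometric remainder bound~(\ref{bound}). It covers all spacelike and timelike functions in NLL, and the electron, positron and photon distributions in an electron in NNLL. The proof does not depend on the size of the matrix, so it extends to several flavors and to any higher order whose input satisfies (i) and~(ii).

We have not checked these properties for the NNLL input of fragmentation functions or of photon beams. The NNLL coefficients are given by a generating formula and are not listed separately. Convergence becomes slower as $x\to0$, and we have not made a numerical study of the truncated series.

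\appendix

\section{Running coupling constant}\label{appA}

In the $\overline{\rm MS}$ scheme (see, e.g.,~\cite{FS})
\begin{equation}
\frac{da}{dL}=\frac23a^2+a^3-\frac{31}{36}a^4,\qquad
\frac{dt}{dL}=a\Bigl(1+\frac32a-\frac{31}{24}a^2\Bigr).
\end{equation}
Dividing $\partial_LD=(aP^{(0)}+a^2P^{(1)}+a^3P^{(2)})\otimes D$ by $dt/dL$ gives~(\ref{evol}) with
\begin{equation}
R_1=P^{(1)}-\tfrac32P^{(0)},\qquad R_2=P^{(2)}-\tfrac32P^{(1)}+\tfrac{85}{24}P^{(0)}.
\end{equation}
Integration of $dL/dt$ gives
\begin{equation}\label{Lt}
a_0L=\frac{1-e^{-bt}}b-\frac32a_0t+\frac{85}{24}a_0^2\,\theta(t)+\mathcal O(a_0^3),\qquad
\theta(t)=\frac{e^{bt}-1}b .
\end{equation}
For complex $|a|\le1/4$ we have $|d(1/a)/dL|\le\frac23+\frac14+\frac{31}{576}<1$. If $|a_0|<1/(L+4)$, the coupling therefore stays in the disc $|a|<1/4$ during the whole evolution. Both $a$ and $t$ are then holomorphic in $a_0$.

\section{Convolution and plus prescription}\label{appB}

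The map $h\to\hat h$ turns $\otimes$ into the Laplace convolution. Derivatives of~(\ref{Phi}) at $\eta=0$ give the transforms of all monomials, for example
\begin{equation}\label{table}
(1,\ l_y,\ l_y^2)\leftrightarrow\frac{(1,\ -\ell,\ \ell^2+\zeta_2)}\nu,\qquad
y\,(1,\ l_y,\ l_y^2)\leftrightarrow\frac{(1,\ 1-\ell,\ \ell^2-2\ell+\zeta_2)}{\nu^2}.
\end{equation}

To verify (i) and (ii) we use two published facts.
\begin{itemize}
\item The spacelike kernels through three loops and the timelike ones through two loops are harmonic polylogarithms of $x$ with rational coefficients~\cite{CFP,MVV}. Their singular points are $0$ and $\pm1$. Their only non-integrable terms at $x=1$ are $\delta(1-x)$ and $[1/(1-x)]_+$, and both occur on the diagonal.
\item The two-loop initial conditions for an electron are harmonic polylogarithms of $x$ and of $1-x$ with rational coefficients~\cite{BDN,ABDS}. This adds the singular point $x=2$. Their non-integrable terms at $x=1$ are $\delta(1-x)$ and $[\ln^j(1-x)/(1-x)]_+$ with $j\le3$.
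\end{itemize}
The image of $\Omega$ in the $x$ plane is the disc $|1-x|<1$ for~(\ref{xi1}) and the plane cut along $(-\infty,0]$ for~(\ref{xi2}). Both are simply connected and exclude $0$ and $-1$. The disc also excludes $2$.

Suppose that $x=1$ is the only singular point in such a domain. Then every iterated integral is a polynomial in $\ln(1-x)$ with holomorphic coefficients. This follows by induction on the weight. In an integrand $\varphi(x)\ln^j(1-x)/(1-x)$, the part with $\varphi(1)$ integrates to a power of the logarithm. The rest has the form $\psi(x)\ln^j(1-x)$ with holomorphic $\psi$. Integration by parts, with the primitive of $\psi$ that vanishes at $x=1$, lowers $j$ and preserves this form.

Rational coefficients can add poles only at $x=1$. After the plus distributions are subtracted the function is integrable there, so no pole remains. Moreover,
\[
\ln(1-x)=\ln y+\ln\frac{1-e^{-y}}y,
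\]
and the last term is holomorphic for $|{\rm Im}\,y|<2\pi$. The growth at $x\to0$ is at most a power of $1/x$. The subtracted function is therefore regular.

The distributions themselves are spanned by the Taylor coefficients in $\eta$ of
\begin{equation}
\frac{(1-x)^{\eta-1}}{\sqrt x\,\Gamma(\eta)}=\frac{y^{\eta-1}}{\Gamma(\eta)}
+\frac{y^\eta}{\Gamma(\eta)}\cdot\frac1y\left[e^{y/2}\Bigl(\frac{1-e^{-y}}y\Bigr)^{\eta-1}-1\right].
\end{equation}
The first term has the transform $\nu^{-\eta}$ and yields polynomials in $\ell$. The second yields regular functions. In particular, $[1/(1-x)]_+$ corresponds to $-\ell$ plus a regular part. This establishes (i) and~(ii).

\section{Splitting functions}\label{appC}

Let $\bar p(x)=(1+x^2)/(1-x)$, $l_0=\ln x$ and $l_1=\ln(1-x)$. The one-loop kernels are
\begin{gather}
P^{(0)}_{ee}=[\bar p\,]_+,\qquad P^{(0)}_{e\gamma}=x^2+(1-x)^2,\nonumber\\
P^{(0)}_{\gamma e}=\frac{1+(1-x)^2}x,\qquad P^{(0)}_{\gamma\gamma}=-b\,\delta(1-x).
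\end{gather}
At two loops $P^{(1)}_{ee}=P^V+P^{PS}$ and $P^{(1)}_{\bar ee}=\bar P^V+P^{PS}$. We take the abelian limit of~\cite{CFP}, with $1/(1-x)$ understood as $[1/(1-x)]_+$:
\begin{align}
[P^V]_S={}&-\bigl(2l_0l_1+\tfrac{13}6l_0+\tfrac{10}9\bigr)\bar p-\tfrac{3+7x}2l_0-\tfrac{1+x}2l_0^2-\tfrac{19}3(1-x)\nonumber\\
&+\bigl(\tfrac5{24}-\tfrac{13}3\zeta_2+6\zeta_3\bigr)\delta(1-x),\\
[P^V]_T={}&[P^V]_S+2P^{(0)}_{ee}\otimes(l_0\bar p),\label{ST}\\
\bar P^V={}&2\bar p(-x)\int_0^yu\tanh\tfrac u2\,du+2(1+x)l_0+4(1-x),\\
[P^{PS}]_S={}&\tfrac{20}{9x}-2+6x-\tfrac{56}9x^2+\bigl(1+5x+\tfrac83x^2\bigr)l_0-(1+x)l_0^2,\\
[P^{PS}]_T={}&-\tfrac{20}{9x}-8+4x+\tfrac{56}9x^2-\bigl(5+9x+\tfrac83x^2\bigr)l_0+(1+x)l_0^2.
\end{align}
The kernels involving photons are
\begin{align}
[P^{(1)}_{\gamma e}]_S={}&-\tfrac52-\tfrac{29}6x+\bigl(2+\tfrac72x\bigr)l_0-\bigl(1-\tfrac x2\bigr)l_0^2-2xl_1\nonumber\\
&-\bigl(l_1^2+\tfrac{13}3l_1+\tfrac{20}9\bigr)P^{(0)}_{\gamma e},\\
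[P^{(1)}_{\gamma e}]_T={}&-\tfrac12+\tfrac92x-\bigl(8-\tfrac x2\bigr)l_0+\bigl(1-\tfrac x2\bigr)l_0^2+2xl_1\nonumber\\
&+\bigl(l_1^2+4l_0l_1+8{\rm Li}_2(1-x)-8\zeta_2\bigr)P^{(0)}_{\gamma e},\\
2[P^{(1)}_{e\gamma}]_S={}&4-9x-(1-4x)l_0-(1-2x)l_0^2+4l_1\nonumber\\
&+\bigl(2(l_1-l_0)^2-4(l_1-l_0)-4\zeta_2+10\bigr)P^{(0)}_{e\gamma},\\
2[P^{(1)}_{e\gamma}]_T={}&-\tfrac{14}3+3x-(7-8x)l_0+(1-2x)l_0^2-4l_1-\bigl(2(l_0+l_1)^2\nonumber\\
&+\tfrac23l_0+\tfrac{14}3l_1+16{\rm Li}_2(1-x)-12\zeta_2+\tfrac{106}9\bigr)P^{(0)}_{e\gamma},\\
[P^{(1)}_{\gamma\gamma}]_S={}&\tfrac4{3x}-16+8x+\tfrac{20}3x^2-(6+10x)l_0-2(1+x)l_0^2-\delta(1-x),\\
[P^{(1)}_{\gamma\gamma}]_T={}&\tfrac{92}{9x}-4+12x-\tfrac{164}9x^2+\bigl(\tfrac{16}{3x}+10+14x+\tfrac{16}3x^2\bigr)l_0\nonumber\\
&+2(1+x)l_0^2-\delta(1-x).
\end{align}
The normalization agrees with momentum conservation: $\int_0^12xP^{(1)}_{e\gamma}dx=-\int_0^1xP^{(1)}_{\gamma\gamma}dx$ equals $37/27$ in the spacelike case and $65/27$ in the timelike one.

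\section{PDFs in terms of single integrals}\label{appD}

All quantities in this appendix are Mellin moments. Let $p$, $f$ and $g$ be the moments of $P^{(0)}_{ee}$, $P^{(0)}_{12}$ and $P^{(0)}_{21}$. In both the spacelike and the timelike case
\begin{align}
p&=\frac32-2\gamma_E-2\psi\bigl(\nu+\tfrac12\bigr)+\frac1{\nu^2-\frac14}
\simeq\frac32-2\ell+\sum_{j\ge1}\frac{p_j}{\nu^{2j}},\\
w&=fg=\frac{2(\nu^2+\frac74)^2}{(\nu^2-\frac14)^2(\nu^2-\frac94)}.
\end{align}
Here $p_j=4^{1-j}+{\sf B}_{2j}(\frac12)/j$, with ${\sf B}_n$ the Bernoulli polynomials. Thus $p_1=11/12$ and $p_2=127/480$. Exponentiation gives
\begin{equation}\label{esp}
e^{sp}\simeq e^{3s/2-2s\ell}\sum_{j\ge0}\frac{q_j(s)}{\nu^{2j}},\qquad
q_0=1,\qquad q_j=\frac sj\sum_{i=1}^ji\,p_i\,q_{j-i}.
\end{equation}

The non-singlet equation is scalar, and its solution through NNLL is
\begin{multline}\label{ns}
D^-=e^{tp}\Bigl\{1+a_0\bigl[d^{(1)}+\theta(t)R_1\bigr]\\
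+a_0^2\bigl[d^{(2)}+\theta(t)R_1d^{(1)}+\tfrac12\theta(t)^2R_1^2+\tfrac12\theta(2t)R_2\bigr]\Bigr\}.
\end{multline}
In the singlet sector, equation~(\ref{evol}) implies
\[
\partial_tD^{[r]}=P^{(0)}D^{[r]}+\sum_{j=1}^re^{jbt}R_jD^{[r-j]}.
\]
A Laplace transformation in $t$, with variable $\omega$, gives
\begin{align}
D^{[0]}&\to G_0v,\qquad D^{[1]}\to G_0\bigl(d^{(1)}+R_1G_1v\bigr),\nonumber\\
D^{[2]}&\to G_0\bigl(d^{(2)}+R_1G_1d^{(1)}+R_1G_1R_1G_2v+R_2G_2v\bigr),\label{res}
\end{align}
where $G_j=(\omega-jb-P^{(0)})^{-1}$. With $X_j=(\omega-jb-p)^{-1}$ and $Y_j=(\omega-jb+b)^{-1}$, we have for large ${\rm Re}\,\omega$
\begin{equation}
G_j=\sum_{m\ge0}(wX_jY_j)^m\begin{pmatrix}X_j&fX_jY_j\\ gX_jY_j&Y_j\end{pmatrix}.
\end{equation}
By the convolution theorem, a monomial $\prod_jX_j^{i_j}Y_j^{k_j}$ is the transform of
\begin{equation}\label{br}
\langle{\bf i}|{\bf k}\rangle=\int_0^tds\;e^{sp-b(t-s)}\chi_{\bf i}(s)\,\chi_{\bf k}(t-s),\qquad
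\chi_{\bf i}(s)=\sum{\rm Res}_\omega\frac{e^{\omega s}}{\prod_j(\omega-jb)^{i_j}}.
\end{equation}
If all indices vanish, $\chi_{\bf 0}=\delta(s)$, counted with full weight at the end point. All other $\chi_{\bf i}$ are elementary functions.

In particular, $D^{[0]}=Ev$ and $D^{[1]}=Ed^{(1)}+I$, where
\begin{equation}
E=\sum_{m\ge0}w^m\begin{pmatrix}\langle m'|m\rangle&f\langle m'|m'\rangle\\
g\langle m'|m'\rangle&\langle m|m'\rangle\end{pmatrix},\qquad m'=m+1.
\end{equation}
For $v=(1,0)$, with $n'=n+1$ and $R_{ij}$ the elements of $R_1$, the components of $I$ are
\begin{align}
I_1=\sum_{m,n\ge0}w^{m+n}\bigl[&R_{11}\langle m',n'|m,n\rangle+gR_{12}\langle m',n'|m,n'\rangle\nonumber\\
&+fR_{21}\langle m',n'|m',n\rangle+wR_{22}\langle m',n'|m',n'\rangle\bigr],\\
I_2=\sum_{m,n\ge0}w^{m+n}\bigl[&gR_{11}\langle m',n'|m',n\rangle+g^2R_{12}\langle m',n'|m',n'\rangle\nonumber\\
&+R_{21}\langle m,n'|m',n\rangle+gR_{22}\langle m,n'|m',n'\rangle\bigr].
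\end{align}

Equations (\ref{esp})--(\ref{br}) generate every $F_n$ through order $a_0^2$ as the coefficient of $\nu^{-n}$. Only finitely many terms contribute, because $w=\mathcal O(\nu^{-2})$. The only exponential of $\ell$ is $e^{-2s\ell}$, which sets $\eta=2s$ in~(\ref{main}). Each term of the $x$-space series thus contains at most one integration.

\section{Explicit results for PDFs}\label{appE}

We list the NLL terms with $n\le2$. Expanding the input in $y$ and using~(\ref{table}), we find
\begin{gather}
d_{ee}\simeq d_0+\frac2\nu+\frac{d_2}{\nu^2},\qquad
d_{\gamma e}\simeq-\frac1\nu+\frac1{2\nu^2},\qquad
R_1^-\simeq r_0+\frac{r_1}\nu+\frac{r_2}{\nu^2},\nonumber\\
g\simeq(2-\kappa)\Bigl(\frac1\nu+\frac{3(2\kappa-1)}{2\nu^2}\Bigr),\qquad
R_{21}\simeq(2-\kappa)\Bigl(\frac{g_1}\nu+\frac{g_2}{\nu^2}\Bigr),\\
f\simeq\frac{1+\kappa}\nu,\qquad R_{12}\simeq(1+\kappa)\frac{f_1}\nu,\qquad
R_{11}-R_1^-\simeq-\frac{4(1-\kappa)}{\nu^2}.\nonumber
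\end{gather}
The element $R_{22}$ is $\mathcal O(\nu^{-2})$ and does not contribute yet. The coefficients are
\begin{gather}
d_0=-2\ell^2+2\ell+2-2\zeta_2,\qquad d_2=\tfrac{11}6\ell-\tfrac{35}{12},\qquad r_2=-\tfrac{1237}{216},\nonumber\\
r_0=\tfrac{47}9\ell-\tfrac{49}{24}-\tfrac{13}3\zeta_2+6\zeta_3,\qquad r_1=\tfrac43+(2\kappa-1)(3-4\ell),
\end{gather}
and
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 &S&T\\ \hline
f_1&\ell^2-\zeta_2+1&\ell^2-2\ell-7\zeta_2+\frac52\\
g_1&-\ell^2+\frac{19}3\ell-\zeta_2-\frac{199}{18}&-\ell^2+\frac{13}3\ell+5\zeta_2-\frac{74}9\\
g_2&-\frac32\ell^2+\frac{15}2\ell-\frac32\zeta_2-\frac{45}4&\frac32\ell^2-\frac{17}2\ell-\frac{15}2\zeta_2+\frac{26}3
\end{array}
\]
The required weights are $\chi_{1,0}=1$, $\chi_{2,0}=s$, $\chi_{0,1}=e^{bs}$, $\chi_{1,1}=\theta(s)$, $\chi_{2,1}=(\theta(s)-s)/b$ and $\chi_{1,2}=(se^{bs}-\theta(s))/b$. For a polynomial $Q(\ell)$ put
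\begin{equation}
\{Q\}_n^s=e^{3s/2-b(t-s)}\,Q(-\partial_\eta)\Phi_n(\eta)\big|_{\eta=2s},\qquad
Z(s)=1+a_0\bigl(d_0+\theta(s)r_0\bigr).
\end{equation}
Then $D_{ee}=D^-+D_{\bar ee}$, where
\begin{align}
\hat D^-={}&\{Z(t)\}_0^t+a_0\{2+\theta(t)r_1\}_1^t
+\bigl\{\tfrac{11}{12}tZ(t)+a_0\bigl(d_2+\theta(t)r_2\bigr)\bigr\}_2^t+\dots,\\
\hat D_{\bar ee}={}&\int_0^tds\,\Bigl\{sZ(t)+a_0\theta(s)\bigl(g_1+e^{b(t-s)}f_1-\theta(t-s)r_0\bigr)-\kappa a_0\Bigr\}_2^s\nonumber\\
&-2(1-\kappa)a_0\theta(t)\{1\}_2^t+\dots
\end{align}
The functions $[\hat D_{\gamma e}]_S$ and $[\hat D_{e\gamma}]_T$ are both given by
\begin{multline}
\int_0^tds\,\bigl\{Z(s)+a_0e^{bs}g_1\bigr\}_1^s-\kappa a_0e^{-bt}\Bigl(1-\frac y2\Bigr)\\
+\int_0^tds\,\Bigl\{\tfrac32(2\kappa-1)Z(s)+a_0\bigl(2+\theta(s)r_1+e^{bs}g_2\bigr)\Bigr\}_2^s+\dots
\end{multline}
The dots stand for the terms with $n\ge3$ generated in Appendix~\ref{appD}. These formulas are written in the form~(\ref{plain}). Expanding each $\Phi_n$ in $\xi$ and collecting equal powers gives the form~(\ref{main}), valid at all $x$.

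\begin{thebibliography}{99}
\bibitem{JS19} Jadach S and Skrzypek M 2019 \emph{Eur. Phys. J. C} \textbf{79} 756
\bibitem{GL} Gribov V N and Lipatov L N 1972 \emph{Sov. J. Nucl. Phys.} \textbf{15} 438
\bibitem{KF} Kuraev E A and Fadin V S 1985 \emph{Sov. J. Nucl. Phys.} \textbf{41} 466
\bibitem{ARV} Arbuzov A, Romero C and Voznaya U 2026 arXiv:2611.09408
\bibitem{LL5} Przybycie\'n M 1993 \emph{Acta Phys. Polon. B} \textbf{24} 1105; Arbuzov A B 1999 \emph{Phys. Lett. B} \textbf{470} 252
\bibitem{AV} Arbuzov A B and Voznaya U E 2023 \emph{J. Phys. G} \textbf{50} 125004 (arXiv:2212.01124)
\bibitem{AV24} Arbuzov A B and Voznaya U E 2024 \emph{Phys. Rev. D} \textbf{109} 113002
\bibitem{ABDS} Ablinger J, Bl\"umlein J, De Freitas A and Sch\"onwald K 2020 \emph{Nucl. Phys. B} \textbf{955} 115045
\bibitem{BDN} Bl\"umlein J, De Freitas A and van Neerven W 2012 \emph{Nucl. Phys. B} \textbf{855} 508
\bibitem{St} Stahlhofen M 2025 \emph{JHEP} \textbf{11} 171 (arXiv:2508.16964)
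\bibitem{SS} Schnubel M and Szafron R 2025 arXiv:2509.09618
\bibitem{BCFS} Bertone V, Cacciari M, Frixione S and Stagnitto G 2020 \emph{JHEP} \textbf{03} 135 (arXiv:1911.12040)
\bibitem{FS} Frixione S and Sch\"onwald K 2026 arXiv:2608.21181
\bibitem{SJ} Skrzypek M and Jadach S 1991 \emph{Z. Phys. C} \textbf{49} 577
\bibitem{AV26} Arbuzov A and Voznaya U 2026 arXiv:2606.11742
\bibitem{MT} Markovych M and Tandogan A 2023 arXiv:2304.10458
\bibitem{HSW} Haug J, Sch\"ule O and Wunder F 2024 arXiv:2404.18667
\bibitem{BK} Basso B and Korchemsky G P 2007 \emph{Nucl. Phys. B} \textbf{775} 1
\bibitem{LZ} Le Guillou J C and Zinn-Justin J 1977 \emph{Phys. Rev. Lett.} \textbf{39} 95
\bibitem{Bl} Bl\"umlein J 2009 \emph{Comput. Phys. Commun.} \textbf{180} 2218
\bibitem{Pe} Pedler P J 1971 \emph{J. Appl. Probab.} \textbf{8} 381
\bibitem{MN} Mele B and Nason P 1991 \emph{Nucl. Phys. B} \textbf{361} 626
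\bibitem{Fr} Frixione S 2019 \emph{JHEP} \textbf{11} 158
\bibitem{CFP} Curci G, Furmanski W and Petronzio R 1980 \emph{Nucl. Phys. B} \textbf{175} 27; Furmanski W and Petronzio R 1980 \emph{Phys. Lett. B} \textbf{97} 437; Ellis R K, Stirling W J and Webber B R 1996 \emph{QCD and Collider Physics} (Cambridge University Press)
\bibitem{MVV} Moch S, Vermaseren J A M and Vogt A 2004 \emph{Nucl. Phys. B} \textbf{688} 101; Vogt A, Moch S and Vermaseren J A M 2004 \emph{Nucl. Phys. B} \textbf{691} 129
\end{thebibliography}

\end{document}
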